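# Kolmogorov's problem for the normal law: d + 2 observations suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The studentized residuals of a normal sample are uniformly distributed on a sphere. Answering a question of Kolmogorov, Zinger proved in 1956 that this characterizes the normal law for samples of size n ≥ 6. We prove it for every n ≥ 3, which is optimal. More generally, the affine shape of d + 2 i.i.d. points in ℝ^d is uniformly distributed only if the points are Gaussian, and d + 2 is optimal. We also show that the shape distribution of an i.i.d. triangle characterizes the isotropic Gaussian laws in every dimension. No density, moment or symmetry assumption is made.

## 1. Introduction

### The problem and previous results

Suppose we observe many small samples, each with its own unknown location and scale, and wish to decide whether the errors are normal. The part of a sample that is unaffected by location and scale is its vector of studentized residuals $(X_i-\bar X)/s$. Under normality this vector is uniform on a sphere. Kolmogorov's problem asks whether its law determines the parent law up to location and scale; see [18, 22] and [9, Ch. 13].

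Zinger [22] proved that uniformity implies normality when $n\ge6$. Zinger and Linnik [24] weakened uniformity to a condition at suitable triples of points of the sphere. Prokhorov [19] and Zinger and Kagan [23] treated other parent laws. In $\mathbb R^d$, with unknown mean and covariance, Fairweather [4] gave a characterization by a parameter-free statistic that uses $4(d+1)$ observations.

Six observations provide three independent symmetric differences, and three independent variables whose joint direction is uniform are normal (Letac [15]; compare Kotlarski [12]). Two such variables need not be normal (Laha [13], Steck [20]). With three observations there are not even two independent differences. To my knowledge, $n\ge6$ is the best known range on the line, and the minimal sample size was not known in any dimension.

### New results

Let $X_0,\dots,X_{n-1}$ be i.i.d. with an arbitrary law $\mu$ on $\mathbb R^d$. Put $H_n=\{\lambda\in\mathbb R^n:\sum\lambda_i=0\}$. The *affine shape* of the sample is the column space $V_n\subset H_n$ of the $n\times d$ matrix with rows $X_i-\bar X$. It is the maximal invariant under invertible affine maps of $\mathbb R^d$. For $d=1$ it is the line spanned by the residual vector.

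**Theorem 1.** *Let $d\ge1$ and $n\ge d+2$. Then $V_n$ is almost surely $d$-dimensional and uniformly distributed among the $d$-dimensional subspaces of $H_n$ if and only if $\mu$ is a nondegenerate Gaussian law.*

The bound is optimal: for $n\le d+1$, every law with a density gives $V_n=H_n$ almost surely.

For $d=1$, Theorem 1 settles the cases $n=3,4,5$. The case $n=3$ says that the Student statistic
$$T=\frac{2X_0-X_1-X_2}{\sqrt3\,(X_1-X_2)}$$
is standard Cauchy only for a normal parent. Thus any consistent test of uniformity, applied to the shapes of many triplicates with unrelated means and scales, is consistent against every non-normal error law.

The next theorem uses only three points, whatever the dimension. The *shape* of a labelled triangle is the triple of its side lengths up to a common factor.

**Theorem 2.** *Let $d\ge2$. Suppose $X_0,X_1,X_2$ are almost surely distinct and their triangle has the same shape distribution as a triangle with i.i.d. $N(0,I_d)$ vertices. Then $\mu=N(m,s^2I_d)$ for some $m\in\mathbb R^d$ and $s>0$.*

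Kendall [10] showed that isotropic Gaussian triangles in the plane are uniform on his shape sphere. Theorem 2 contains the converse.

Finally, for $d=1$ let $\Theta\in\mathbb R/\pi\mathbb Z$ be the angle of the line $V_3$ in the plane $H_3$.

**Theorem 3.** *Let $\mu$ be a non-atomic law on $\mathbb R$. Then $\Theta$ has a trigonometric polynomial as its density if and only if $\mu$ has a density equal to a polynomial times a normal density.*

### Method

The starting point is the idea of Zholud [21], which builds on work of Bradley and Hotelling. An extreme tail probability of a studentized statistic is the mass of a shrinking ball. After normalization, this mass converges to an integral of the joint density over the degenerate samples. Zholud assumes continuity and a domination condition, and computes the limit from a given density.

We use the idea in the opposite direction. Our shrinking ball is the event that $X_1$ and $X_2$ nearly coincide relative to the other points. For $d=1$, this is the event that $|T|$ is large. Its mass is controlled by the hypothesis, and it bounds a squared $L^2$ norm. This supplies the density, the continuity and the domination (Section 2).

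The shape law then determines an integral of the joint density over collinear triples (Section 3). This integral is a positive definite function, and its analyticity forces the density to be entire along almost every line. A threefold rotation argument then identifies it (Section 4). Multiplying rotated copies of an entire function is a device from the theory of the Hardy and Beurling uncertainty principles [3, 8]. Collinearity integrals also occur in the study of random alignments [11].

### Classical facts used

**(F1)** If the Fourier transform of a finite positive measure on $\mathbb R$ extends holomorphically to a strip $|\operatorname{Im}\tau|<c$, then the Fourier integral converges absolutely and represents the extension in that strip [17, §7.1].

**(F2)** (Ahlfors–Heins [1]; see also [7].) Let $F\not\equiv0$ be holomorphic with $|F|\le1$ in $\operatorname{Re}\zeta>0$. Put
$$\alpha=\inf_\zeta\frac{-\log|F(\zeta)|}{\operatorname{Re}\zeta}\in[0,\infty).$$
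Then $r^{-1}\log|F(r)|\to-\alpha$ as $r\to\infty$ outside a set $E\subset[1,\infty)$ with $\int_E dr/r<\infty$.

**(F3)** If $g\not\equiv0$ is entire and $\log|g(z)|\le C(1+|z|^3)$, then its indicator $h(\theta)=\limsup_{r\to\infty}r^{-3}\log|g(re^{i\theta})|$ satisfies $h(\theta)+h(\theta+\pi/3)\ge0$ [16, Lecture 8].

**(F4)** (Markov's inequality.) On an interval of length one, a polynomial $\Pi$ of degree at most $k$ satisfies $\max|\Pi'|\le2k^2\max|\Pi|$.

Positive constants $c,C$ may change from line to line. We use the convention $0\cdot\infty=0$.

## 2. Shrinking balls

**Lemma 4.** *Let $\Gamma$ be a Lie group with left Haar measure $d\gamma$. Let $\nu$ be a random probability measure on $\Gamma$, and let $Y_1,Y_2$ be conditionally i.i.d. with law $\nu$. Suppose $Y_1^{-1}Y_2$ has a continuous Haar density $\psi$. Then almost surely $\nu$ has a density $F\in L^2(\Gamma)$, and*
$$\psi(\xi)=\mathbb E\int_\Gamma F(\gamma)F(\gamma\xi)\,d\gamma\qquad\text{for every }\xi\in\Gamma.\tag{1}$$

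*Proof.* Let $U_\varepsilon$ be the $\varepsilon$-ball about the identity for a left-invariant Riemannian metric, and write $|\cdot|$ for Haar measure. Then $U_\varepsilon^{-1}=U_\varepsilon$, $U_\varepsilon U_\varepsilon\subset U_{2\varepsilon}$, and $|U_{2\varepsilon}|\le C|U_\varepsilon|$ for small $\varepsilon$.

Put $F_\varepsilon(\gamma)=\nu(\gamma U_\varepsilon)/|U_\varepsilon|$. Since $\psi$ is bounded near the identity,
$$\mathbb E\|F_\varepsilon\|_2^2=\frac{\mathbb E|Y_1U_\varepsilon\cap Y_2U_\varepsilon|}{|U_\varepsilon|^2}\le\frac{\mathbb P(Y_1^{-1}Y_2\in U_{2\varepsilon})}{|U_\varepsilon|}\le C.$$
By Fatou's lemma, $B=\liminf_{j\to\infty}\|F_{1/j}\|_2$ satisfies $\mathbb EB^2<\infty$.

For continuous, compactly supported $\phi$ we have $\int\phi F_\varepsilon\,d\gamma\to\int\phi\,d\nu$. Hence $|\int\phi\,d\nu|\le B\|\phi\|_2$. So almost surely $\nu$ has a density $F$ with $\|F\|_2\le B$.

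By left invariance, the right side of (1) is a density of $Y_1^{-1}Y_2$. Right translations are strongly continuous on $L^2(\Gamma)$ and have locally bounded norms. Dominated convergence, with majorant $CB^2$, shows that the right side is continuous in $\xi$. Two continuous densities of the same law agree everywhere. ∎

It matters that (1) holds at every point, because for $d\ge2$ we will use it on a null set.

## 3. From shapes to collinear triples

Fix $\kappa\ge1$. For a measurable $g:\mathbb R\to[0,\infty)$ define
$$K_g(\tau)=\int_{\mathbb R}\int_0^\infty g(x)\,g(x+re^{\tau/2})\,g(x+re^{-\tau/2})\,r^{2\kappa-1}\,dr\,dx.$$

An oriented line in $\mathbb R^d$ is a pair $\ell=(\theta,p)$ with $\theta\in S^{d-1}$ and $p\in\theta^\perp$. We use the measure $d\ell=dp\,d\theta$. For $d=1$ this is counting measure on the two orientations. For $f$ on $\mathbb R^d$ put $f_\ell(x)=f(p+x\theta)$.

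Let $\ell(y,u)$ be the line through $y$ with direction $u/|u|$. For nonnegative $f$ and $w$,
$$\iint w(\ell(y,u))\,|u|^{2\kappa-d}f(y)f(y+u)f(y+e^\tau u)\,du\,dy=e^{-\kappa\tau}\int w(\ell)K_{f_\ell}(\tau)\,d\ell.\tag{2}$$
This follows by substituting $u=re^{-\tau/2}\theta$ and $y=p+x\theta$.

We now show that the hypotheses of Theorems 1 and 2 each imply that $\mu$ has a density $f$ satisfying
$$\int w(\ell)K_{f_\ell}(\tau)\,d\ell=\frac{c}{(2\cosh\tau-1)^\kappa}\qquad(\tau\in\mathbb R),\tag{3}$$
for some $\kappa\ge1$ and some measurable weight $w$ with values in $(0,\infty]$.

### 3.1 Affine shape

Suppose any $d+1$ of the points $X_0,\dots,X_{d+1}$ are almost surely affinely independent. Define $(a,b)\in\mathbb R\times\mathbb R^{d-1}$ by
$$X_2-X_0=a(X_1-X_0)+\sum_{j=3}^{d+1}b_j(X_j-X_0).$$

**Lemma 5.** *If $(a,b)$ has a continuous Lebesgue density $q$, then $\mu$ has a density $f$. With $\kappa=(d+1)/2$,*
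$$e^{\kappa\tau}q(e^\tau,0)=\int w(\ell)K_{f_\ell}(\tau)\,d\ell\qquad(\tau\in\mathbb R),$$
*where $w(\theta,p)=\mathbb E|\det(\theta,X_3-p,\dots,X_{d+1}-p)|\in(0,\infty]$. For $d=1$ we have $w=1$.*

*Proof.* Let $\Gamma=\{\gamma\in\mathbb R^d:\gamma_1\ne0\}$. Let $M(\gamma)$ be the identity matrix with its first column replaced by $\gamma$. These matrices form a group, corresponding to the product $\gamma\cdot\xi=M(\gamma)\xi$ on $\Gamma$. Left Haar measure has Lebesgue density $1/|\gamma_1|$. Also $\gamma\cdot(a,0)=a\gamma$.

Choose measurably a unit vector $v$ orthogonal to $X_3-X_0,\dots,X_{d+1}-X_0$. Put
$$A=[v,\,X_3-X_0,\dots,X_{d+1}-X_0],\qquad Y_i=A^{-1}(X_i-X_0)\quad(i=1,2).$$
Given $X_0,X_3,\dots,X_{d+1}$, the variables $Y_1,Y_2$ are i.i.d. elements of $\Gamma$. Since
$$AM(Y_1)=[X_1-X_0,\,X_3-X_0,\dots,X_{d+1}-X_0],$$
we have $Y_1^{-1}\cdot Y_2=(a,b)$. Its Haar density is $|a|q(a,b)$.

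By Lemma 4, the conditional law of $Y_1$ is almost surely absolutely continuous. It is an invertible affine image of $\mu$, so $\mu$ has a density $f$, and
$$F(\gamma)=|\gamma_1|\,|\det A|\,f(X_0+A\gamma).$$
Use (1) at $\xi=(a,0)$ and substitute $u=A\gamma$. As $\gamma_1\det A=\det(u,X_3-X_0,\dots,X_{d+1}-X_0)$, we obtain
$$q(a,0)=\iint\mathbb E|\det(u,X_3-y,\dots,X_{d+1}-y)|\;f(y)f(y+u)f(y+au)\,du\,dy.$$
The determinant does not change when $y$ moves in the direction $u$. So the expectation equals $|u|\,w(\ell(y,u))$. It is positive because $\mu$ has a density. Now apply (2). ∎

Assume that $V_{d+2}$ is $d$-dimensional and uniform. Its orthogonal complement in $H_{d+2}$ is then a uniform random line. This line consists of the affine dependences of the sample. Almost surely it lies in no coordinate hyperplane, so any $d+1$ of the points are affinely independent.

The line meets the affine hyperplane $\{\lambda_2=-1\}$ of $H_{d+2}$ at
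$$\lambda=\Big(1-a-\sum_j b_j,\;a,\;-1,\;b_3,\dots,b_{d+1}\Big).$$
The intersection of a uniform line in a $(d+1)$-dimensional Euclidean space with such a hyperplane has density proportional to $|\lambda|^{-(d+1)}$. Hence $q$ is continuous and
$$q(a,0)=c\,(1-a+a^2)^{-(d+1)/2}.$$
Lemma 5 now gives (3) with $\kappa=(d+1)/2$.

### 3.2 Triangle shape

Assume the hypothesis of Theorem 2. Let $\Gamma=\{e^sO:s\in\mathbb R,\ O\in O(d)\}$, with Haar measure $ds\,dO$, where $dO$ is a probability measure.

Given the points, choose $O_1,O_2$ independently, with $O_i$ uniform among the orthogonal matrices that send $e_1$ to $(X_i-X_0)/|X_i-X_0|$. Put $Y_i=|X_i-X_0|\,O_i$. Given $X_0$, these are i.i.d.

Write $Y_1^{-1}Y_2=e^\tau O$. Here $e^\tau$ is the ratio of the two sides at $X_0$, and $\langle Oe_1,e_1\rangle$ is the cosine of the angle between them. The law of $e^\tau O$ is invariant under left and right multiplication by the stabilizer $O(d-1)$ of $e_1$. The double cosets of this compact subgroup are indexed by $(\tau,\langle Oe_1,e_1\rangle)$. So the law of $Y_1^{-1}Y_2$ is determined by the shape law, and we may compute it for standard Gaussian points.

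For such points, $(X_1-X_0,X_2-X_0)$ has density $c\exp\big(-(|u|^2+|v|^2-\langle u,v\rangle)/3\big)$. Integrating out the common scale gives
$$\psi(e^\tau O)=c\,\big(2\cosh\tau-\langle Oe_1,e_1\rangle\big)^{-d}.$$
This is continuous, so Lemma 4 applies. The law $\mu$ is the image of the conditional law of $Y_1$ under $\gamma\mapsto X_0+\gamma e_1$. Hence $\mu$ has a density $f$, and
$$F(e^sO)=|S^{d-1}|\,e^{ds}f(X_0+e^sOe_1).$$
Formula (1) becomes
$$\psi(e^\tau I)=|S^{d-1}|\,e^{d\tau}\iint|u|^df(y)f(y+u)f(y+e^\tau u)\,du\,dy.\tag{4}$$
By (2), this gives (3) with $\kappa=d$ and $w=1$.

## 4. Rigidity on a line

Let $g\ge0$ satisfy $K_g(0)<\infty$. Put $\Phi_x(s)=e^{\kappa s}g(x+e^s)$. Then
$$K_g(\tau)=\int g(x)\int\Phi_x(s+\tau/2)\,\Phi_x(s-\tau/2)\,ds\,dx.$$
In particular, $\Phi_x\in L^2(\mathbb R)$ for $g(x)dx$-almost every $x$. With the unitary Fourier transform, Plancherel's theorem gives
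$$K_g(\tau)=\int e^{i\tau t}\rho_g(t)\,dt,\qquad\rho_g(t)=\int g(x)\,|\widehat\Phi_x(t)|^2\,dx.\tag{5}$$
The function $\rho_g$ is nonnegative and even. For $0\le\beta<\pi/6$ define
$$J_g(\beta)=\int\cosh(2\beta t)\,\rho_g(t)\,dt,\qquad\Delta(\beta)=2\cos2\beta-1.$$
Then $J_g$ is nondecreasing, and $\Delta(\beta)$ is comparable to $\pi/6-\beta$. Write $\check g(x)=g(-x)$.

**Proposition 6.** *Let $g\ge0$ with $0<\int g<\infty$. Suppose $K_g(0)$ and $K_{\check g}(0)$ are finite, and that for some $N\ge0$,*
$$J_g(\beta)+J_{\check g}(\beta)\le C(\pi/6-\beta)^{-N}\qquad(0\le\beta<\pi/6).\tag{6}$$
*Then $g$ is almost everywhere equal to a polynomial $P$ times a normal density. Moreover,*
$$J_g(\beta)\ge c\,\Delta(\beta)^{-\kappa-\frac32\deg P}\qquad(\pi/12\le\beta<\pi/6).\tag{7}$$

*Proof.* Let $S=\{z\ne0:|\arg z|<\pi/6\}$, let $\bar S$ be its closure, and let $\omega=e^{2\pi i/3}$.

**Step 1: $g$ is entire.** Call $x$ *good* if
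$$\int e^{2\beta|t|}|\widehat\Phi_x(t)|^2\,dt<\infty\quad\text{for all }\beta<\pi/6,$$
and the same holds for $\check g$ at $-x$. By (6), $g(x)dx$-almost every $x$ is good.

For good $x$, Fourier inversion extends $\Phi_x$ holomorphically to $|\operatorname{Im}s|<\pi/6$. Thus $(z-x)^{-\kappa}\Phi_x(\log(z-x))$ is holomorphic on $x+S$ and equals $g$ almost everywhere on $(x,\infty)$. Likewise there is a holomorphic function on $x-S$ that equals $g$ almost everywhere on $(-\infty,x)$.

Take two good points $x_1<x_2$. The half-lines $(x_1,\infty)$ and $(-\infty,x_2)$ overlap and cover $\mathbb R$. So after a change on a null set, $g$ is real-analytic on $\mathbb R$. Its zeros are isolated, and therefore Lebesgue-almost every $x$ is good.

As $x\to-\infty$ through good points, the sectors $x+S$ increase to $\mathbb C$. The extensions agree by the identity theorem. Hence $g$ is entire, and $g(\bar z)=\overline{g(z)}$. Plancherel's theorem on the line $\operatorname{Im}s=\beta$ gives
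$$J_g(\beta)=\int_{\mathbb R}\int_0^\infty g(x)\,|g(x+re^{i\beta})|^2\,r^{2\kappa-1}\,dr\,dx.\tag{8}$$

**Step 2: a pointwise bound.** Put $L=2\kappa+N+1$. We claim that, uniformly in $x\in\mathbb R$ and $0<\delta<1$,
$$|g(z)|^2\int_{x-1}^{x-\delta}g\le C\delta^{-L}(1+|z-x|)^L\qquad(z\in x+\bar S),\tag{9}$$
$$|g(z)|^2\int_{x+\delta}^{x+1}g\le C\delta^{-L}(1+|z-x|)^L\qquad(z\in x-\bar S).\tag{10}$$

Fix $z\in x+\bar S$ and put $\eta=\delta/(4(1+|z-x|))$. For $y\in[x-1,x-\delta]$ let $\zeta=z-y$. Then $\delta\le|\zeta|\le1+|z-x|$, and
$$|\zeta|\sin\big(\pi/6-|\arg\zeta|\big)=\tfrac12\operatorname{Re}\zeta-\tfrac{\sqrt3}2|\operatorname{Im}\zeta|\ge\delta/2.$$
Hence $|\arg\zeta|\le\pi/6-2\eta$. For good $y$, Fourier inversion and the Cauchy–Schwarz inequality give
$$\delta^{2\kappa}|g(z)|^2\le|\Phi_y(\log\zeta)|^2\le\frac1{2\pi\eta}\int e^{2(\pi/6-\eta)|t|}\,|\widehat\Phi_y(t)|^2\,dt.$$
Multiply by $g(y)$ and integrate over $[x-1,x-\delta]$. The right side becomes at most
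$$(\pi\eta)^{-1}J_g(\pi/6-\eta)\le C\eta^{-N-1}.$$
This proves (9). Applying (9) to $\check g$ gives (10).

**Step 3: growth.** We show that
$$\log^+|g(z)|=o(|z|^3)\qquad(|z|\to\infty).\tag{11}$$

Take $x=0$ and $\delta=1/2$ in (9) and (10). This gives $|g(z)|\le C(1+|z|)^L$ on $\bar S\cup(-\bar S)$. So for small $c$, fact (F2) applies to the two functions $c\,g(\pm\zeta^{1/3})(1+\zeta)^{-L}$.

We obtain numbers $\alpha_\pm\in[0,\infty)$ and a set $E\subset[1,\infty)$ with $\int_E dr/r<\infty$ such that
$$\limsup_{r\to\infty}\frac{\log g(\pm r)}{r^3}\le-\alpha_\pm,\qquad\lim_{r\to\infty,\ r\notin E}\frac{\log g(\pm r)}{r^3}=-\alpha_\pm.\tag{12}$$
The first inequality comes from the definition of $\alpha$ in (F2).

The Lebesgue measure $m_R$ of $E\cap[R,2R]$ is $o(R)$. Consider the disjoint intervals $[x+\frac12,x+1]$ with $x=R+j$ and $j=0,\dots,\lfloor4m_R\rfloor$. For large $R$ they lie in $[R,2R]$, so one of them meets $E$ in measure at most $1/4$. For this $x$ we have $R\le x\le R+o(R)$, and (12) gives
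$$\int_{x+1/2}^{x+1}g(\pm r)\,dr\ge\exp\big(-(\alpha_\pm+o(1))R^3\big).$$
Apply (10) at $x$ and (9) at $-x$. Since $R-\bar S\subset x-\bar S$, we get
$$\log|g(z)|\le\big(\tfrac12\alpha_\pm+o(1)\big)R^3\qquad\text{uniformly for }z\in\pm(R-\bar S),\ |z|\le R.\tag{13}$$

The sector $R-\bar S$ contains the disc $|z|\le R/2$. Hence $\log|g(z)|\le C(1+|z|^3)$, and (F3) applies.

Next, $Re^{2\pi i/3}\in R-\bar S$ and $Re^{\pi i/3}\in-(R-\bar S)$. So (12) and (13) give
$$h(0)\le-\alpha_+,\qquad h(\pi/3)\le\tfrac12\alpha_-,\qquad h(2\pi/3)\le\tfrac12\alpha_+,\qquad h(\pi)\le-\alpha_-.$$
By (F3), $\alpha_+\le\alpha_-/2$ and $\alpha_-\le\alpha_+/2$. Therefore $\alpha_+=\alpha_-=0$. Now (13), on the discs $|z|\le R/2$, proves (11).

**Step 4: a product of three rotations.** Put
$$G(z)=g(z)\,g(\omega z)\,g(\omega^2z).$$
For real $x$ we have $G(x)=g(x)|g(\omega x)|^2\ge0$. We show that $G$ is polynomially bounded on $\mathbb R$.

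Let $x<0$ with $|x|$ large. Then $\omega x-x=\sqrt3\,|x|\,e^{-i\pi/6}$, so (9) applies with $z=\omega x$. We need to replace the integral in (9) by the value $g(x)$.

By (11), $|g|\le e^{|x|^3}$ on the disc $|z|\le2|x|$. Let $\Pi$ be the Taylor polynomial of $g$ at $x$ of degree $k=\lceil4|x|^3\rceil$. Cauchy's estimates on the circle of radius 3 about $x$ give
$$|g-\Pi|\le3^{-k}e^{|x|^3}\le e^{-3|x|^3}\quad\text{on }[x-1,x].$$

Let $M=\max_{[x-1,x]}|\Pi|$ and $\delta=1/(8k^2)$. By (F4), $|\Pi|\ge M/2$ on a subinterval of $[x-1,x]$ of length $2\delta$. At least half of this subinterval lies in $[x-1,x-\delta]$. Therefore
$$g(x)=\Pi(x)\le M\le\frac2\delta\int_{x-1}^{x-\delta}|\Pi|\le\frac2\delta\Big(\int_{x-1}^{x-\delta}g+e^{-3|x|^3}\Big).$$
Multiply by $|g(\omega x)|^2$. Use (9) for the first term and $|g(\omega x)|^2\le e^{2|x|^3}$ for the second. This gives
$$G(x)\le\frac2\delta\Big(C\delta^{-L}(1+\sqrt3\,|x|)^L+1\Big).$$
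Since $\delta^{-1}=O(|x|^6)$, the bound is polynomial in $|x|$. The case $x>0$ is the same, with (10) in place of (9).

**Step 5: the form of $g$.** Since $G(\omega z)=G(z)$, we can write $G(z)=H(z^3)$ with $H$ entire and $H\not\equiv0$. By (11), $\log^+|H(\zeta)|=o(|\zeta|)$. By Step 4, $|H(\zeta)|\le C(1+|\zeta|)^j$ on $\mathbb R$ for some integer $j\ge0$.

By the Phragmén–Lindelöf principle, $H(\zeta)/(\zeta+i)^j$ is bounded in the upper half-plane and $H(\zeta)/(\zeta-i)^j$ is bounded in the lower half-plane. By Liouville's theorem, $H$ is a polynomial.

Every zero of $g$ is a zero of $G$, so $g$ has finitely many zeros. Hadamard's factorization theorem and (11) give $g=Pe^Q$ with polynomials $P,Q$ and $\deg Q\le2$. Both may be taken real, because $g$ is real on $\mathbb R$. Since $g$ is integrable, $Q$ has degree two and a negative leading coefficient.

**Step 6: the lower bound.** An increasing affine change of variable multiplies $J_g$ by a constant. So we may assume $g(x)=P(x)e^{-x^2/2}$.

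In (8) substitute $x=v-\frac23r\cos\beta$. The exponent in the integrand is
$$-\tfrac12x^2-\operatorname{Re}\big[(x+re^{i\beta})^2\big]=-\tfrac32v^2-\tfrac13\Delta(\beta)\,r^2.$$
Restrict to $|v|\le1$ and $r\ge r_0$, with $r_0$ large. For $\pi/12\le\beta<\pi/6$, both $|x|$ and $|x+re^{i\beta}|$ are then at least $cr$. Since $P\ge0$ on $\mathbb R$,
$$P(x)\,|P(x+re^{i\beta})|^2\ge c\,r^{3\deg P}.$$
As $\Delta\le1$, we conclude that
$$J_g(\beta)\ge c\int_{r_0}^\infty r^{3\deg P+2\kappa-1}e^{-\Delta(\beta)r^2/3}\,dr\ge c\,\Delta(\beta)^{-\kappa-\frac32\deg P}.\qquad∎$$

## 5. From lines to space

**Proposition 7.** *If a probability density $f$ on $\mathbb R^d$ satisfies (3), then $f$ is a Gaussian density.*

*Proof.* By (3) at $\tau=0$, we have $K_{f_\ell}(0)<\infty$ for almost every $\ell$. On almost every line with $w=\infty$ we have $K_{f_\ell}(0)=0$, and hence $K_{f_\ell}\equiv0$ by (5). We may therefore replace $w$ by 1 on those lines.

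By (5), the left side of (3) is the Fourier transform of the nonnegative integrable function $\int w(\ell)\rho_{f_\ell}\,d\ell$. The right side is holomorphic in $|\operatorname{Im}\tau|<\pi/3$, because $\operatorname{Re}(2\cosh\tau-1)>0$ there. Fact (F1), at $\tau=\pm2i\beta$, gives
$$\int w(\ell)\,\Delta(\beta)^\kappa J_{f_\ell}(\beta)\,d\ell=c\qquad(0\le\beta<\pi/6).$$
By Tonelli's theorem and Fatou's lemma, almost every $\ell$ satisfies
$$\int_0^{\pi/6}\Delta(\beta)^\kappa J_{f_\ell}(\beta)\,d\beta<\infty,\qquad\liminf_{\beta\uparrow\pi/6}\Delta(\beta)^\kappa J_{f_\ell}(\beta)<\infty.\tag{14}$$

Restrict the integral in (14) to the first half of the interval $[\beta,\pi/6]$. Since $J_{f_\ell}$ is nondecreasing, this yields
$$J_{f_\ell}(\beta)\le C_\ell\,(\pi/6-\beta)^{-\kappa-1}.$$
Reversing the orientation preserves $d\ell$ and replaces $f_\ell$ by $\check f_\ell$. So (6) holds on almost every line. Also, $f_\ell$ is integrable on almost every line.

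Apply Proposition 6 on the lines with $\int f_\ell>0$. The lower bound (7) and the second part of (14) force $\deg P=0$. Thus on almost every line, $f$ is either zero almost everywhere or almost everywhere the exponential of a quadratic polynomial.

Consequently, for almost every pair $(y,u)$ we have $f(y)>0$ if and only if $f(y+u)>0$. So the set $\{f>0\}$ is either null or of full measure. Since $\int f=1$, it has full measure. Put $\Lambda=\log f$.

By Fubini's theorem there is a basis of unit vectors such that $\Lambda$ is almost everywhere quadratic on almost every line parallel to a basis vector. A measurable function with this property equals a polynomial almost everywhere. To see this, work in the corresponding coordinates and induct on $d$. By Fubini's theorem we can choose distinct $t_1,t_2,t_3$ such that each $\Lambda(\cdot,t_j)$ has the same property in $d-1$ variables, and
$$\Lambda(x',t)=\sum_{j=1}^3\Lambda(x',t_j)\prod_{i\ne j}\frac{t-t_i}{t_j-t_i}\quad\text{for almost every }(x',t).$$

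So $\Lambda$ is a polynomial. If its degree exceeded two, its top homogeneous part would vanish in almost every direction, which is impossible. Hence $\Lambda$ has degree at most two. Its quadratic part is negative definite because $e^\Lambda$ is integrable. ∎

## 6. Proofs of the theorems

**Proof of Theorem 1.** The direct implication is classical; see [2, 5]. By affine invariance, take $\mu=N(0,I_d)$. The columns of the centred data matrix are then independent standard Gaussian vectors in $H_n$, so their span is uniform.

Conversely, suppose $V_n$ is $d$-dimensional and uniform. The space $V_{d+2}$ is the image of $V_n$ under the linear map that keeps the first $d+2$ coordinates and recentres them. So $V_{d+2}$ has the same law as for a Gaussian sample, namely the uniform law. By Section 3.1, $\mu$ has a density satisfying (3). By Proposition 7, $\mu$ is Gaussian. ∎

**Proof of Theorem 2.** By Section 3.2 and Proposition 7, $\mu=N(m,\Sigma)$ with $\Sigma$ positive definite. For this law,
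$$\int f(y)f(y+u)^2\,dy=c_d(\det\Sigma)^{-1}\exp\big(-\tfrac13u^{\mathsf T}\Sigma^{-1}u\big).$$
Insert this in (4) at $\tau=0$ and substitute $u=\Sigma^{1/2}v$. With $\theta$ uniform on $S^{d-1}$, we get
$$\psi(I)=c_d'\,(\det\Sigma)^{-1/2}\;\mathbb E\big[(\theta^{\mathsf T}\Sigma\theta)^{d/2}\big],$$
where $c_d'$ depends only on $d$.

By hypothesis, $\psi(I)$ has the same value as for $\Sigma=I_d$. Hence
$$(\det\Sigma)^{1/2}=\mathbb E\big[(\theta^{\mathsf T}\Sigma\theta)^{d/2}\big]\ge\Big(\frac{\operatorname{tr}\Sigma}d\Big)^{d/2}\ge(\det\Sigma)^{1/2}.$$
The first inequality is Jensen's, since $d\ge2$. The second is the arithmetic–geometric mean inequality. Equality in the second forces all eigenvalues of $\Sigma$ to coincide. ∎

**Proof of Theorem 3.** Let $a=(X_2-X_0)/(X_1-X_0)$. In suitable orthonormal coordinates on $H_3$ we have $\tan\Theta=(2a-1)/\sqrt3$. So $e^{\pm2i\Theta}$ and $d\Theta/da$ are rational functions of $a$ with poles only at $e^{\pm i\pi/3}$.

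Suppose the density of $\Theta$ is a trigonometric polynomial. Then the density $q$ of $a$ is rational, with poles only at those two points. By Lemma 5 with $d=\kappa=1$, the law $\mu$ has a density $f$, and
$$K_f(\tau)+K_{\check f}(\tau)=e^\tau q(e^\tau).$$
The right side is holomorphic in $|\operatorname{Im}\tau|<\pi/3$ and has at worst poles at $\pm i\pi/3$. By (5) and (F1),
$$J_f(\beta)+J_{\check f}(\beta)=e^{2i\beta}q(e^{2i\beta}),$$
so (6) holds. By Proposition 6, $f$ is a polynomial times a normal density.

Conversely, suppose $f(x)=P(x)e^{-x^2/2}$ after an affine change of variable. Use cylindrical coordinates $(t,r,\theta)$ about the diagonal of $\mathbb R^3$. The joint density is $e^{-(t^2+r^2)/2}$ times a polynomial in $t$, $r\cos\theta$ and $r\sin\theta$. Integrating against $r\,dr\,dt$ and reducing $\theta$ modulo $\pi$ leaves a trigonometric polynomial. ∎

## References

[1] L. Ahlfors and M. Heins, Questions of regularity connected with the Phragmén–Lindelöf principle, *Ann. of Math.* 50 (1949), 341–346.

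[2] Y. Baryshnikov and R. Vitale, Regular simplices and Gaussian samples, *Discrete Comput. Geom.* 11 (1994), 141–147.

[3] A. Bonami, B. Demange and P. Jaming, Hermite functions and uncertainty principles for the Fourier and the windowed Fourier transforms, *Rev. Mat. Iberoamericana* 19 (2003), 23–55.

[4] W. R. Fairweather, doctoral dissertation (1973), as described in *Theory and Implementation of the Test*, vignette of the R package MVNtestchar.

[5] F. Frick, A. Newman and W. Pegden, Youden's demon is Sylvester's problem, arXiv:2407.02589.

[7] W. K. Hayman, Questions of regularity connected with the Phragmén–Lindelöf principle, *J. Math. Pures Appl.* 35 (1956), 115–126.

[8] L. Hörmander, A uniqueness theorem of Beurling for Fourier transform pairs, *Ark. Mat.* 29 (1991), 237–240.

[9] A. M. Kagan, Yu. V. Linnik and C. R. Rao, *Characterization Problems in Mathematical Statistics*, Wiley, 1973.

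[10] D. G. Kendall, Shape manifolds, Procrustean metrics, and complex projective spaces, *Bull. London Math. Soc.* 16 (1984), 81–121.

[11] D. G. Kendall and W. S. Kendall, Alignments in two-dimensional random sets of points, *Adv. Appl. Probab.* 12 (1980), 380–424.

[12] I. Kotlarski, On characterizing the gamma and the normal distribution, *Pacific J. Math.* 20 (1967), 69–76.

[13] R. G. Laha, An example of a nonnormal distribution where the quotient follows the Cauchy law, *Proc. Nat. Acad. Sci. USA* 44 (1958), 222–223.

[15] G. Letac, Isotropy and sphericity: some characterisations of the normal distribution, *Ann. Statist.* 9 (1981), 408–417.

[16] B. Ya. Levin, *Lectures on Entire Functions*, Amer. Math. Soc., 1996.

[17] E. Lukacs, *Characteristic Functions*, 2nd ed., Griffin, 1970.

[18] A. A. Petrov, *The verification of an hypothesis concerning the normality of distributions by small samples*, English translation, National Bureau of Standards Report 2116.

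[19] Yu. V. Prokhorov, On a characterization of a class of probability distributions by distributions of some statistics, *Theory Probab. Appl.* 10 (1965), 438–445.

[20] G. P. Steck, A uniqueness property not enjoyed by the normal distribution, *Ann. Math. Statist.* 29 (1958), 604–606.

[21] D. Zholud, Tail approximations for the Student t-, F-, and Welch statistics for non-normal and not necessarily i.i.d. random variables, *Bernoulli* 20 (2014), 2102–2130.

[22] A. A. Zinger, On a problem of A. N. Kolmogorov, *Vestnik Leningrad. Univ.* 11 (1956), no. 1, 53–56.

[23] A. A. Zinger and A. M. Kagan, A note on the problem of reconstructing the type of a distribution, *Theory Probab. Appl.* 21 (1977), 389–392.

[24] A. A. Zinger and Yu. V. Linnik, On a characteristic property of the normal law, *Theory Probab. Appl.* 9 (1964), 624–626.
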